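\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\aS}{\mathfrak{S}}
\newcommand{\la}{\lambda}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\title{Matrix powering and invariant differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the homogeneous version of geometric complexity theory the permanent is compared with the trace of a matrix power. Gesmundo, Ikenmeyer and Panova showed that orbit occurrence obstructions cannot give superlinear lower bounds in this model. Their proof assembles a partition from its columns, and it treats the exceptional cases by computer calculation and by Kronecker positivity results. We give a short proof that treats all partitions at once. One contraction in a Clifford algebra reduces the problem to finding an invariant differential form on the quadric $\tr(X^2)=0$, and such a form can be written down as a product of traces. The hypothesis $n\geq m+2$ improves to $n\geq m+1$.

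We also give a short determination of the stabilizer of the trace of a matrix power.
\end{abstract}
\maketitle

\section{Statement of the result}
Let $X$ be an $n\times n$ matrix of variables, put $\Pow_n^m:=\tr(X^m)$, and write $\per_m$ for the permanent of the upper left $m\times m$ block of $X$. We show that for $m\geq10$ and $n\geq m+1$, every irreducible $\GL_{n^2}$-representation in $\IC[\overline{\GL_{n^2}\per_m}]$ appears in $\IC[\GL_{n^2}\Pow_n^m]$ as well (Theorem~\ref{thm:main}). For $n\geq m+2$ this is the main theorem of Gesmundo, Ikenmeyer and Panova \cite{GIP}. No result of their paper is assumed.

\section{Introduction}
Mulmuley and Sohoni \cite{MS1,MS2} proposed to separate the padded permanent from the determinant by finding a representation that occurs in the coordinate ring of the first orbit closure and not in that of the second. The padding was exploited in \cite{IP,BIP} to show that such occurrence obstructions cannot yield superpolynomial bounds. Building on Nisan's homogenization \cite{Nis}, the paper \cite{GIP} removes the padding by using $\Pow_n^m$ in place of the determinant. A representation that occurs for the orbit closure of $\per_m$ but not for the orbit of $\Pow_n^m$ is called an \emph{orbit occurrence obstruction}. It would certify that $\per_m\neq\tr(A^m)$ for every $n\times n$ matrix $A$ of linear forms.

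\subsection{Preliminaries and the earlier proof}
Let $V:=\IC^{n\times n}$ and $G:=\GL(V)$, so that $\per_m,\Pow_n^m\in S^mV^*$. For a partition $\la\vdash D$ with $\ell(\la)$ nonzero parts, $\bbS_\la V$ is the Schur module and $[\la]$ is the irreducible representation of the symmetric group $\aS_D$. Following \cite{GIP}, we write $q_\la(d[m])$ for the multiplicity of $\bbS_\la V$ in $\IC[\overline{G\,\per_m}]_d$. The \emph{symmetric Kronecker coefficient} $\sk(\la,\mu)$ is the multiplicity of $[\la]$ in $S^2[\mu]$, and
\[
\sm(\la,n):=\sum_{\mu\vdash D,\ \ell(\mu)\leq n}\sk(\la,\mu).
\]

The proof in \cite{GIP}, which is the only one we know of, obtains $\sm(\la,n)>0$ from semigroup properties of $\sm$ and of its skew-symmetric analogue. Single columns are treated by a calculation in Specht modules and by constructing several families of self-conjugate partitions. Columns of lengths $2,3,4,7,8,12$ are exceptional and have to be combined with other columns. This takes a case analysis, computer calculations for partitions with up to $14$ rows, and the strict unimodality of $q$-binomial coefficients \cite{PP}. That argument also covers most partitions with $\la_1<10$. These play no role in the main theorem, and we do not treat them.

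\subsection{The approach via the orthogonal group}
Let $H\subseteq G$ be the group of all maps $X\mapsto AXA^{-1}$ and $X\mapsto AX^tA^{-1}$ with $A\in\GL_n$. Our starting point is that $H$ lies in the orthogonal group $\OO(V)$ of the form $\langle X,Y\rangle:=\tr(XY)$. With this form one can cancel boxes of $\la$ in pairs, until only the first row and one box from each other odd row are left. What remains is a hook, and hooks are handled by differential forms with polynomial coefficients. Because the coefficients may be nonconstant, no exceptional cases arise.

Several ingredients are classical. For $2\ell(\la)\leq\dim V$, the presence of this hook in the restriction of $\bbS_\la V$ to $\OO(V)$ is an instance of Littlewood's restriction rule \cite{Lit}. We need it beyond that range and construct the map directly. The constant forms in Section~\ref{sec:forms} are the standard generators of the cohomology of the unitary group, see \cite{BPS,Ito}, and their signs under transposition take the place of the signs of self-conjugate partitions in \cite[Sec.~6]{GIP}. Apart from textbook material, we quote only the Amitsur--Levitzki identity and Frobenius' description of the stabilizer of the determinant.

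\begin{theorem}[{\bf Main Result}]\label{thm:main}
Let $m\geq10$, $n\geq m+1$ and $\la\vdash dm$. If $q_\la(d[m])>0$, then $\sm(\la,n)>0$ and $\bbS_\la V$ occurs in $\IC[G\,\Pow_n^m]_d$.
\end{theorem}

The theorem follows from the next four statements. The first one is all that we use about the permanent. It is known, see \cite{BLMW,GIP}.

\begin{lemma}\label{lem:shape}
If $d\geq1$ and $q_\la(d[m])>0$, then $\la_1\geq m$ and $\ell(\la)\leq m^2$.
\end{lemma}
\begin{proof}
Some copy of $\bbS_\la V$ in $S^d(S^mV)\subseteq(S^mV)^{\otimes d}\subseteq V^{\otimes dm}$ contains a function $f$ with $f(\per_m)\neq0$. Pieri's rule gives $\la_1\geq m$. The tensor $f$ is $[\la]$-isotypic under $\aS_{dm}$, and it pairs nontrivially with $\per_m^{\otimes d}\in U^{\otimes dm}$, where $U\subseteq V^*$ is spanned by $m^2$ variables. So $[\la]$ occurs in $U^{\otimes dm}$, and $\ell(\la)\leq m^2$ by Schur--Weyl duality.
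\end{proof}

The core of the paper is the following proposition, proved in Sections~\ref{sec:occurrence} and~\ref{sec:forms}.

\begin{proposition}\label{pro:pos}
If $n\geq5$, $\la_1\geq10$ and $\ell(\la)\leq(n-1)^2$, then there is a nonzero $H$-invariant linear form on $\bbS_\la V$.
\end{proposition}

The last two statements translate this into the two conclusions of the theorem. Both are due to \cite{GIP}. We give short proofs in Sections~\ref{sec:kron} and~\ref{sec:stab}.

\begin{proposition}\label{pro:sm}
The space of $H$-invariant linear forms on $\bbS_\la V$ has dimension $\sm(\la,n)$.
\end{proposition}

\begin{theorem}\label{thm:stab}
For $m,n\geq3$, the stabilizer of $\Pow_n^m$ in $G$ is $\mathcal S=\{\zeta h\mid \zeta\in\IC,\ \zeta^m=1,\ h\in H\}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $d=0$ is trivial. For $d\geq1$, Lemma~\ref{lem:shape} gives $\la_1\geq10$ and $\ell(\la)\leq(n-1)^2$. By Prop.~\ref{pro:pos} there is an $H$-invariant linear form $\varphi\neq0$ on $\bbS_\la V$, so $\sm(\la,n)>0$ by Prop.~\ref{pro:sm}. A scalar $\zeta$ acts on $\bbS_\la V$ by $\zeta^{dm}$, so $\varphi$ is $\mathcal S$-invariant by Theorem~\ref{thm:stab}. Sending $u\in\bbS_\la V$ to the function $g\mathcal S\mapsto\varphi(g^{-1}u)$ therefore embeds $\bbS_\la V$ equivariantly in the degree $d$ part of $\IC[G/\mathcal S]=\IC[G\,\Pow_n^m]$.
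\end{proof}

\section{Occurrence of invariants in the Schur modules}\label{sec:occurrence}
This section derives Prop.~\ref{pro:pos} from a statement about the cone
\[
Q:=\{v\in V\setminus\{0\}\mid \tr(v^2)=0\}.
\]
The variety $Q$ is smooth and irreducible, it spans $V$, and its tangent space at $v$ is $v^\perp$. For a differential $k$-form $\eta$ on $V$, we write $\eta_v\in\Lambda^kV^*$ for its value at the point $v$.

\begin{proposition}\label{pro:forms}
Let $n\geq5$ and $1\leq k\leq(n-1)^2$. There is a closed $H$-invariant $k$-form $\eta$ on $V$ whose coefficients are homogeneous polynomials of one degree $e\leq9$ and whose pullback to $Q$ is nonzero.
\end{proposition}

The form is constructed in Section~\ref{sec:forms}. The next lemma links it to $\bbS_\la V$. For a nonempty partition $\la$ put
\[
c:=\la_1,\qquad \ell:=\ell(\la),\qquad R:=\{i\geq2\mid\la_i\text{ is odd}\},\qquad k:=|R|+1.
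\]

\begin{lemma}[Reduction to a hook]\label{lem:hook}
Let $v\in Q$, let $w_2,\ldots,w_\ell\in v^\perp$ be orthonormal, and put $w_R:=\bigwedge_{i\in R}w_i$. There is an $\OO(V)$-equivariant linear map
\[
\Psi:\bbS_\la V\to V^{\otimes(c-1)}\otimes\Lambda^kV
\]
whose image contains $v^{\otimes(c-1)}\otimes(v\wedge w_R)$.
\end{lemma}
\begin{proof}
Let $\Cl(V)$ be the Clifford algebra, generated by $V$ with the relations $x\cdot y+y\cdot x=2\langle x,y\rangle$. Antisymmetrization identifies $\Lambda V$ with $\Cl(V)$ as an $\OO(V)$-module, and it takes the wedge product of pairwise orthogonal vectors to their Clifford product \cite{Che}.

Put $w_1:=v$ and let $h_1,\ldots,h_c$ be the column lengths of $\la$. The vectors $w_1,\ldots,w_\ell$ are linearly independent, so
\[
u:=\bigotimes_{j=1}^c(w_1\wedge\cdots\wedge w_{h_j})\ \in\ \bigotimes_{j=1}^c\Lambda^{h_j}V
\]
is a highest weight vector of weight $\la$ with respect to a basis that extends them. We identify $\bbS_\la V$ with the $G$-module generated by $u$. To define $\Psi$, first extract one vector from each tensor factor except the first, using
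\[
\Lambda^hV\to V\otimes\Lambda^{h-1}V,\qquad
x_1\wedge\cdots\wedge x_h\mapsto\sum_{i=1}^h(-1)^{i-1}x_i\otimes(x_1\wedge\cdots\wedge\widehat{x_i}\wedge\cdots\wedge x_h).
\]
Then multiply the $c$ exterior factors in $\Cl(V)$ and project the product to $\Lambda^kV$. All these maps are $\OO(V)$-equivariant.

In $\Cl(V)$ the $w_i$ anticommute, $v\cdot v=0$, and $w_i\cdot w_i=1$ for $i\geq2$. The first column already contributes a factor $v$ to the Clifford product. Hence the only surviving term of $\Psi(u)$ is the one in which $v$ is extracted from every other column. In that term the Clifford product contains $v$ once and each $w_i$ with $i\geq2$ exactly $\la_i$ times. Thus $\Psi(u)=\pm v^{\otimes(c-1)}\otimes(v\wedge w_R)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{pro:pos}]
Since $1\leq k\leq\ell\leq(n-1)^2$, we can take $\eta$ as in Prop.~\ref{pro:forms}. Let $\theta$ be its contraction with the Euler vector field, that is, $\theta_v:=\eta_v(v,\,\cdot\,,\ldots,\,\cdot\,)$. As $\eta$ is closed and homogeneous, Cartan's formula gives $\dd\theta=(k+e)\eta$. Pullback commutes with $\dd$, so the pullback of $\theta$ to $Q$ is nonzero as well. Because $Q$ is irreducible and spans $V$, there is $v\in Q$ such that $\tr(v)\neq0$ and $\theta_v$ is nonzero on $v^\perp$.

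Write $v^\perp=\IC v\oplus W$. The bilinear form is nondegenerate on $W$, so $W$ has an orthonormal basis $w_2,\ldots,w_{n^2-1}$. Since $\theta_v$ vanishes when one argument is $v$, it is nonzero on some $k-1$ of these basis vectors. After renumbering them we have $\eta_v(v\wedge w_R)\neq0$.

We have $c-1\geq9\geq e$. Polarization in $X$ therefore gives an $H$-invariant linear form $\psi$ on $V^{\otimes(c-1)}\otimes\Lambda^kV$ with
\[
\psi(X^{\otimes(c-1)}\otimes\xi)=\tr(X)^{c-1-e}\,\eta_X(\xi).
\]
It is nonzero on $v^{\otimes(c-1)}\otimes(v\wedge w_R)$. By Lemma~\ref{lem:hook} and $H\subseteq\OO(V)$, the linear form $\psi\circ\Psi$ is nonzero and $H$-invariant.
\end{proof}

\section{Invariant forms on the isotropic cone}\label{sec:forms}
We now prove Prop.~\ref{pro:forms}. Let $\dd X$ be the matrix with entries $\dd X_{a,b}$, which are multiplied by the wedge product, and put
\[
\omega_j:=\tr\big((\dd X)^j\big),\qquad
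\alpha_j:=\tr(X^j\,\dd X)=\tfrac1{j+1}\,\dd\tr(X^{j+1}).
\]
All these forms are closed and invariant under conjugation. The $1$-form $\alpha_j$ is $H$-invariant and has coefficients of degree $j$. The $j$-form $\omega_j$ has constant coefficients:
\[
\omega_j(Y_1,\ldots,Y_j)=\sum_{\sigma\in\aS_j}\sgn(\sigma)\tr(Y_{\sigma(1)}\cdots Y_{\sigma(j)}).
\]
Transposition reverses the order of a matrix product, so
\begin{equation}\label{eq:sign}
\text{transposition multiplies $\omega_{2i+1}$ by $(-1)^i$.}
\end{equation}
Put $N:=n-1$ and $\Omega:=\omega_1\wedge\omega_3\wedge\cdots\wedge\omega_{2N-1}$. The next lemma is classical, and we recall the argument from \cite[Sec.~1]{Ito}.

\begin{lemma}\label{lem:volume}
On the space of $N\times N$ matrices, $\Omega$ is a nonzero form of top degree.
\end{lemma}
\begin{proof}
A constant volume form on this space is a multilinear conjugation invariant. By the first fundamental theorem it is a linear combination of products of traces of monomials \cite{Pro}. Antisymmetrizing, we see that it is a linear combination of wedge products of the $\omega_j$. For even $j$ we have $\omega_j=0$ by cyclicity of the trace, and for odd $j$ we have $\omega_j\wedge\omega_j=0$. The Amitsur--Levitzki identity \cite{AL} says that $(\dd X)^{2N}=0$ for $N\times N$ matrices, so $\omega_j=0$ for $j\geq2N$. The only product left in degree $N^2=1+3+\cdots+(2N-1)$ is $\Omega$.
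\end{proof}

\begin{lemma}\label{lem:nonzero}
For $n\geq5$, the pullback of $\Omega\wedge\alpha_2\wedge\alpha_3\wedge\alpha_4$ to $Q$ is nonzero.
\end{lemma}
\begin{proof}
Let $E_{a,b}$ denote the matrix units. We work at the nilpotent Jordan block $J:=\sum_{a<n}E_{a+1,a}\in Q$. For $1\leq i,j\leq4$, the matrices $Z_j:=E_{n-j,n}$ satisfy
\[
(\alpha_i)_J(Z_j)=\tr(J^iZ_j)=\delta_{ij}.
\]
On the algebra of matrices with zero last row, passing to the upper left $N\times N$ block preserves products and traces. So on this algebra $\Omega$ vanishes whenever one argument is a $Z_j$. Let $Y_1,\ldots,Y_{N^2}$ be the matrix units of that block. Then
\[
(\Omega\wedge\alpha_1\wedge\alpha_2\wedge\alpha_3\wedge\alpha_4)_J(Y_1,\ldots,Y_{N^2},Z_1,\ldots,Z_4)=\Omega(Y_1,\ldots,Y_{N^2})\neq0
\]
by Lemma~\ref{lem:volume}. Hence $(\Omega\wedge\alpha_2\wedge\alpha_3\wedge\alpha_4)_J$ is nonzero on $\ker(\alpha_1)_J=J^\perp$, which is the tangent space of $Q$ at $J$.
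\end{proof}

\begin{proof}[Proof of Prop.~\ref{pro:forms}]
Every product of distinct forms from the list
\[
\omega_3,\ \omega_5,\ \ldots,\ \omega_{2N-1};\qquad \omega_1,\ \alpha_2,\ \alpha_3,\ \alpha_4
\]
is closed and has homogeneous coefficients of degree at most $2+3+4=9$. Its pullback to $Q$ is nonzero by Lemma~\ref{lem:nonzero}. The last four forms are $H$-invariant $1$-forms. It therefore suffices to find $B\subseteq\{3,5,\ldots,2N-1\}$ such that $\omega_B:=\bigwedge_{j\in B}\omega_j$ is fixed by transposition and $k-4\leq\deg\omega_B\leq k$.

Start with $B=\emptyset$. Insert $3$ and raise it in steps of $2$ up to $2N-1$. Insert $3$ again and raise it up to $2N-3$. Continue in this way until $B$ is the whole set, at which point $\deg\omega_B=N^2-1$. By \eqref{eq:sign}, every insertion and every raise changes the sign of $\omega_B$ under transposition. An insertion adds $3$ to the degree, a raise adds $2$, and no two insertions are consecutive. So the forms reached after an even number of steps are fixed by transposition, and their degrees start at $0$, grow by at most $5$ at a time, and reach at least $N^2-4$. As $1\leq k\leq N^2$, one of these degrees lies between $k-4$ and $k$.
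\end{proof}

\section{Invariants and symmetric Kronecker coefficients}\label{sec:kron}
\begin{proof}[Proof of Prop.~\ref{pro:sm}]
Let $\la\vdash D$ and identify $V^{\otimes D}$ with $\End((\IC^n)^{\otimes D})$, on which $\aS_D$ acts by conjugation. By Schur--Weyl duality, the $\GL_n$-invariants form the image of the group algebra $\IC[\aS_D]$, which is $\bigoplus_{\ell(\mu)\leq n}\End([\mu])$. Transposing all $D$ factors sends the image of a permutation to the image of its inverse. If $[\mu]$ is realized by real orthogonal matrices, this operation is the transposition of $\End([\mu])$, whose fixed space is $S^2[\mu]$. Hence, as $\aS_D$-representations,
\[
\bigoplus_{\nu\vdash D}[\nu]\otimes(\bbS_\nu V)^H\ \simeq\ (V^{\otimes D})^H\ \simeq\bigoplus_{\mu\vdash D,\ \ell(\mu)\leq n}S^2[\mu].
\]
Comparing the multiplicities of $[\la]$ gives $\dim(\bbS_\la V)^H=\sm(\la,n)$. Finally, the trace form identifies $\bbS_\la V$ with its dual as an $H$-module.
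\end{proof}

\section{The stabilizer of the power trace}\label{sec:stab}
The proof in \cite[Sec.~5]{GIP} computes the Lie algebra of the stabilizer and then a normalizer. We instead recover the identity matrix from the gradient of $\Pow_n^m$. After that, we use the passage to maps preserving squares that is customary for linear preserver problems, see e.g.\ \cite{LP}. We need Frobenius' theorem \cite{Fro}: a linear automorphism of $V$ that preserves the determinant has the form $X\mapsto AXB$ or $X\mapsto AX^tB$.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Clearly all maps $\zeta h$ fix $\Pow_n^m$. Conversely, let $g\in G$ fix $\Pow_n^m$. Differentiation gives
\begin{equation}\label{eq:gradient}
\tr\big(g(X)^{m-1}g(Y)\big)=\tr(X^{m-1}Y)\qquad\text{for all }X,Y\in V.
\end{equation}
So $g$ preserves the set $\{X\mid X^{m-1}=0\}$. This set consists of traceless matrices and contains the square-zero matrices $E_{a,b}$ and $E_{a,a}-E_{b,b}+E_{a,b}-E_{b,a}$ for $a\neq b$. Its span is thus the hyperplane $\tr=0$. Hence there is $\gamma\neq0$ with $\tr(Y)=\gamma\tr(g(Y))$ for all $Y$.

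By \eqref{eq:gradient}, $g$ now maps $\{X\mid X^{m-1}=I\}$ homeomorphically onto $\{X\mid X^{m-1}=\gamma I\}$. The point $I$ is isolated in the first set, because $X\mapsto X^{m-1}$ has invertible differential at $I$. The second set is a union of conjugacy classes, which are connected, so its isolated points are scalar matrices. Therefore $g(I)=\zeta I$, and $\tr(g(I)^m)=n$ gives $\zeta^m=1$. Dividing $g$ by $\zeta$, we may assume that $g(I)=I$.

Comparing coefficients of $s$ in $\tr((sI+g(X))^m)=\tr((sI+X)^m)$ shows that $g$ preserves $\tr(X)$, $\tr(X^2)$ and $\tr(X^3)$. Differentiating the last two, we get
\[
\tr\big(g(X^2)g(Y)\big)=\tr(X^2Y)=\tr\big(g(X)^2g(Y)\big),
\]
so $g(X^2)=g(X)^2$. Polarization gives $g(XY+YX)=g(X)g(Y)+g(Y)g(X)$, and by induction $g(X^j)=g(X)^j$ for all $j$. Thus $g$ preserves the traces of all powers, and hence the determinant. Frobenius' theorem and $g(I)=I$ give $g\in H$.
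\end{proof}

\end{document}
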